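\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Finite chiral amalgamations of toroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amalgamation problem for abstract polytopes asks for polytopes whose facets and vertex-figures are both given in advance.
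In this paper we build infinitely many finite chiral polytopes, and infinitely many finite regular ones, whose facets are any regular cubic tessellation of the $n$-torus ($n\geq 2$) with parameter at least $10$ and whose vertex-figures are any compatible finite orientably regular polytope that satisfies two conditions on its short cycles.
We also prove that, once finitely many toroids are excluded, every choice of facets and vertex-figures for a locally toroidal polytope is realised by infinitely many finite chiral polytopes, and the corresponding universal regular polytopes have residually finite groups.
\end{abstract}

\maketitle

\section{Introduction}

The local structure of a highly symmetric abstract polytope is described by two polytopes of rank one less: its facet $\cK$ and its vertex-figure $\cL$.
The \emph{extension problem} asks for polytopes with a given $\cK$.
The more demanding \emph{amalgamation problem} asks for polytopes with given $\cK$ and $\cL$.
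In \cite[Problems 8 and 9]{SW06}, Schulte and Weiss ask for classes of pairs $(\cK,\cL)$ for which it has a regular or a chiral solution.

If there is a regular solution, then there is a universal one, denoted by $\{\cK,\cL\}$.
It is often infinite, and then its existence does not provide a finite solution.
Finite regular solutions are usually found by showing that its group is linear, hence residually finite \cite[Section 4C]{ARP}.
The twisting constructions of McMullen and Schulte give such linear groups for cubic toroids with parameters $(2s,0,\dots,0)$ \cite[Chapter 8]{ARP}.
The most studied case, which goes back to Gr\"unbaum \cite{Gru}, is that of \emph{locally toroidal} polytopes, where $\cK$ and $\cL$ are spherical or toroidal and not both spherical.
The methods of \cite[Chapters 10--12]{ARP} cover rank $5$ and much of rank $4$.
They reach only special parameters for the type $\{3,6,3\}$ and in rank $6$, and they leave out $\{\{4,4\}_{(s,0)},\{4,4\}_{(t,0)}\}$ with $s$ and $t$ odd and distinct.

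Chiral polytopes, introduced in \cite{SW91}, are harder to amalgamate.
Locally toroidal examples of rank $4$ come from projective linear groups \cite{SW94,NS} and from mixing \cite{BJS}.
When $\cK$ and $\cL$ are regular the universal polytope is regular as well, so chirality has to be created in a quotient.
An example of this kind appears in \cite{CHP}, and infinite families for particular choices of $\cK$ and $\cL$ are obtained from abelian covers in \cite{CZ,CFH}.

In high ranks the known constructions solve extension problems.
Pellicer \cite{Pel} used extensions to show that chiral polytopes occur in every rank, and Cunningham and Pellicer \cite{CP} extended all finite chiral polytopes with regular facets.
Montero and Toledo \cite{MT} proved that the regular toroid $\{4,3^{n-2},4\}_{(a^k,0^{n-k})}$ has a finite chiral extension whenever $a\geq 6n+1$.
Their construction does not prescribe the vertex-figure, or even the last entry of the Schl\"afli symbol.

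In this paper we solve the amalgamation problem for these toroids with a large class of vertex-figures, by finite polytopes and with a bound on $a$ that depends neither on the rank nor on the vertex-figure.
The facets of $\cL$ must be cross-polytopes.
We call $\cL$ \emph{wide} if, roughly speaking, its edge graph has no short cycles other than those forced by the facets (see Definition \ref{defn:wide}).
The cube, the $24$-cell and all maps of type $\{4,q\}$, $q\geq3$, without essential cycles of length at most $4$ are wide, and there are wide polytopes in every rank.
We prove the following results (see Theorems \ref{thm:cubic} and \ref{thm:local} for fuller statements).

\begin{thm}\label{thm:A}
Let $n\geq 2$, $a\geq 10$ and $k\in\{1,2,n\}$.
For every wide finite orientably regular $(n+1)$-polytope $\cL$, there are infinitely many finite chiral polytopes, and infinitely many finite regular polytopes, with facets $\{4,3^{n-2},4\}_{(a^k,0^{n-k})}$ and vertex-figures $\cL$.
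\end{thm}

\begin{thm}\label{thm:B}
There is a finite set $\mathcal{E}$ of toroids with the following property.
Let each of $\cK$ and $\cL$ be a convex regular polytope, or a regular or chiral toroid not in $\mathcal{E}$.
Assume that at least one of them is a toroid and that the vertex-figures of $\cK$ are isomorphic to the facets of $\cL$.
Then there are infinitely many finite chiral polytopes with facets $\cK$ and vertex-figures $\cL$.
If $\cK$ and $\cL$ are regular, then there are also infinitely many finite regular ones, and the group of $\{\cK,\cL\}$ is residually finite.
\end{thm}

Theorem \ref{thm:B} covers all locally toroidal types, in ranks $4$, $5$ and $6$.
We do not determine $\mathcal{E}$, and when there are two toroids the theorem needs both to be large.

The proofs make the group defined by $\cK$ and $\cL$ act on a negatively curved space.
This alone would not give finite quotients: a hyperbolic group that is not residually finite is announced in \cite{OAI}, and groups of hyperbolic pseudomanifolds need not act geometrically on $\CAT(0)$ cube complexes \cite{MR}.
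We therefore construct enough convex walls to apply the theorems of Bergeron and Wise \cite{BW} and of Agol \cite{Agol}, and we then break the reflections with Wise's omnipotence theorem.
Several geometric ideas are borrowed.
Coning off cusps in negative curvature is due to Mosher and Sageev \cite{MoSa} and Fujiwara and Manning \cite{FM}.
Joining nearly opposite edges of a polygon to form a wall is a device from Wise's work on small cancellation groups \cite{Wise04}.
Closed surfaces were used to cubulate fillings of $3$-manifold groups by Einstein and Groves \cite{EG}, and our treatment of rank $4$ in Theorem \ref{thm:B} is a version of their argument.

\section{Preliminaries}

\subsection{Regular and rotary polytopes}

We use the terminology of \cite{ARP,SW91}, and groups act on the left.
A \emph{string group} is a group $\Gamma=\langle\rho_0,\dots,\rho_d\rangle$ generated by involutions such that $\rho_i$ and $\rho_j$ commute for $|i-j|\geq2$.
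We write
\[
\Gamma_\cK=\langle\rho_0,\dots,\rho_{d-1}\rangle,\qquad
\Gamma_\cL=\langle\rho_1,\dots,\rho_d\rangle,\qquad
\Gamma_\cM=\langle\rho_1,\dots,\rho_{d-1}\rangle .
\]
String groups with the intersection property are the groups of regular $(d+1)$-polytopes, and then $\Gamma_\cK$ and $\Gamma_\cL$ are the groups of the facet and of the vertex-figure.

The elements $\sigma_i=\rho_{i-1}\rho_i$ generate the rotation subgroup $\Gamma^+$.
A quotient of $\Gamma^+$ that has the intersection property for rotation groups is the rotation group of a \emph{rotary} (chiral or orientably regular) polytope.
This polytope is regular if and only if conjugation by $\rho_0$ induces an automorphism of the quotient \cite[Theorem 1]{SW91}.
For a rotation group $\Gamma=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ we write $\Gamma_\cK=\langle\sigma_1,\sigma_2\rangle$, $\Gamma_\cL=\langle\sigma_2,\sigma_3\rangle$ and $\Gamma_\cM=\langle\sigma_2\rangle$.

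The next lemma collects \cite[2E16 and 2E17]{ARP}, \cite[Lemma 10]{SW91} and \cite[Lemma 3.2]{BJS}.

\begin{lem}\label{lem:IP}
\begin{enumerate}
\item\label{it:IP1} Let $\Gamma$ be a string group, or a rotation group on three generators.
If $\Gamma_\cK$ and $\Gamma_\cL$ have the intersection property and $\Gamma_\cK\cap\Gamma_\cL=\Gamma_\cM$, then $\Gamma$ has the intersection property.
\item\label{it:IP2} Let $\Gamma\to\bar\Gamma$ be a homomorphism of string groups, or of rotation groups, that preserves the distinguished generators.
If $\bar\Gamma$ has the intersection property and the map is injective on the facet subgroup or on the vertex-figure subgroup, then $\Gamma$ has the intersection property.
\end{enumerate}
\end{lem}

\subsection{Toroids}

A regular or chiral toroid is the quotient $\cU/\Lambda$ of a regular Euclidean tessellation by a suitable lattice of translations \cite[Sections 1D, 6D and 6E]{ARP}.
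If the toroid is regular, its group is $\aut(\cU)/\Lambda$, and $\Lambda=a\Lambda_0$ for a positive integer $a$ and one of finitely many lattices $\Lambda_0$.
Chiral toroids occur only in rank $3$, and their group is $\aut^+(\cU)/\Lambda$.
For a fixed $\cU$, only finitely many of these lattices have a non-zero vector shorter than a given bound.

The cubic tessellation $\{4,3^{n-2},4\}$ has translation group $\bZ^n$.
The lattice of $\{4,3^{n-2},4\}_{(a^k,0^{n-k})}$ is generated by the images of $(a^k,0^{n-k})$ under signed permutations of the coordinates.
It is contained in $a\bZ^n$, with equality if $k=1$.

\subsection{Hyperbolic groups}

We follow \cite{BH} for $\CAT(\kappa)$ spaces.
In particular, a finite group of isometries of a complete $\CAT(0)$ space has a non-empty closed convex set of fixed points, and the cone of curvature $\kappa$ over a $\CAT(1)$ space is $\CAT(\kappa)$.
An action is \emph{geometric} if it is isometric, proper and cocompact.

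\begin{thm}[{\cite[Theorem 1.4]{BW}, \cite[Theorem 1.1 and Corollary 1.2]{Agol}}]\label{thm:cube}
Let $G$ be a hyperbolic group.
\begin{enumerate}
\item Suppose that for any distinct $u,v\in\partial G$ there is a quasiconvex codimension-one subgroup $H$ such that $u$ and $v$ lie in components of $\partial G\sm\partial H$ belonging to different $H$-orbits.
Then $G$ acts geometrically on a $\CAT(0)$ cube complex.
\item If $G$ acts geometrically on a $\CAT(0)$ cube complex, then $G$ is virtually special and residually finite.
\end{enumerate}
\end{thm}

Two elements of a group are \emph{independent} if they have infinite order and no non-zero power of one is conjugate to a non-zero power of the other.

\begin{thm}[Omnipotence \cite{Wise21}; see also {\cite[Corollary 1.3]{She}}]\label{thm:omni}
If $g$ and $h$ are independent elements of a virtually special hyperbolic group, then there is an integer $e\geq1$ such that, for every $p\geq1$, the orders of $g$ and $h$ in some finite quotient are $e$ and $ep$.
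\end{thm}

\begin{thm}[{\cite[Corollary 1.4]{MO}}]\label{thm:comm}
Let $G$ be a non-elementary hyperbolic group without non-trivial finite normal subgroups.
If $\alpha\in\aut(G)$ is not inner, then $g$ and $\alpha(g)$ are independent for some $g\in G$.
\end{thm}

\section{Fillings and walls}

\subsection{Fillings}

Let $\Omega$ act properly by isometries on a simply connected, locally compact length space $Z$, which need not be complete.

\begin{defn}
A \emph{cap} consists of the following data:
\begin{itemize}
\item a connected open set $U\subseteq Z$ whose distinct translates are disjoint, with stabiliser $P$;
\item a normal subgroup $\Lambda$ of finite index in $P$ that acts freely on $U$;
\item a bounded, simply connected, locally compact length space $C$ on which $P/\Lambda$ acts by isometries, fixing a point $c$ called the \emph{centre};
\item an equivariant, locally isometric identification of $U/\Lambda$ with an open subset of $C\sm\{c\}$.
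\end{itemize}
A finite family of caps is \emph{admissible} if the translates of different sets $U_i$ are disjoint, the spaces $Z$ and $C_i$ are locally $\CAT(\kappa)$ for some $\kappa<0$, and gluing the orbit spaces $C_i/P_i$ to $Z/\Omega$ along the $U_i/P_i$ gives a compact Hausdorff space.
\end{defn}

\begin{lem}\label{lem:fill}
Given an admissible family of caps, let $N$ be the normal closure of the $\Lambda_i$ in $\Omega$ and let $\Gamma=\Omega/N$.
Then $N$ acts freely on $Z$ and $N\cap P_i=\Lambda_i$.
Let $X$ be obtained from $Z/N$ by gluing a copy of $C_i$ along the image of each translate of $U_i$.
Then $X$ is a proper $\CAT(\kappa)$ space on which $\Gamma$ acts geometrically, and the stabiliser of $c_i$ is $P_i/\Lambda_i$.
\end{lem}

\begin{proof}
The quotient orbispaces of $Z$ by $\Omega$ and of $C_i$ by $P_i/\Lambda_i$ both contain the quotient of $U_i$ by $P_i$ as an open part.
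Gluing them gives a connected groupoid of local isometries of curvature at most $\kappa$.
Its isotropy groups are finite and its orbit space is compact and Hausdorff, so it is Hausdorff and complete.
By the developability theorem \cite[Theorem III.$\mathcal{G}$.2.15]{BH}, such a groupoid is equivalent to the groupoid of an action of a group $\widehat G$.

Since $Z$ and $C_i$ are simply connected, we obtain homomorphisms $\Omega\to\widehat G$ and $P_i/\Lambda_i\to\widehat G$ that are injective on point stabilisers.
As $U_i$ is connected, they agree on $P_i$ after a conjugation.
The second one is injective, because $P_i/\Lambda_i$ fixes $c_i$.
Hence the first one kills $N$, is injective on the stabiliser of each point of $Z$, and has kernel $\Lambda_i$ on $P_i$.
This proves the first assertion.

It follows that the image of $U_i$ in $Z/N$ is $U_i/\Lambda_i$, so $X$ is well defined.
It is a locally compact, locally $\CAT(\kappa)$ length space on which $\Gamma$ acts properly with compact quotient, and thus it is complete and proper.
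The group $\pi_1(Z/N)=N$ is generated by the conjugates of the $\Lambda_i$, and each of them is killed by a copy of a cap.
So $X$ is simply connected, and it is $\CAT(\kappa)$ by the Cartan--Hadamard theorem.
\end{proof}

\subsection{Walls}

We keep the notation $X$ and $\Gamma$.

\begin{defn}
A \emph{wall} is a non-empty closed convex set $H\subseteq X$ together with a partition of $X\sm H$ into open sets $X^+$ and $X^-$, such that the subgroup $\Gamma_H$ preserving $H$, $X^+$ and $X^-$ acts cocompactly on $H$.
A geodesic \emph{crosses} the wall if it meets both $X^+$ and $X^-$.
\end{defn}

\begin{prop}\label{prop:special}
Assume that every geodesic line of $X$ crosses a wall.
If a group $G$ maps with finite kernel onto a subgroup of finite index in $\Gamma$, then $G$ is hyperbolic, virtually special and residually finite.
\end{prop}

\begin{proof}
The group $\Gamma$ is hyperbolic with boundary $\partial X$.
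Let $\gamma$ be the line joining two boundary points $u$ and $v$, and let $H$ be a wall crossed by $\gamma$.
The subgroup $\Gamma_H$ is quasiconvex, with limit set $\partial H$.
The line meets $H$ in a compact interval, so the convex function $d(\gamma(t),H)$ tends to infinity at both ends.
Thus $u,v\notin\partial H$, both sides contain points arbitrarily far from $H$, and $\Gamma_H$ has codimension one.
A ray whose endpoint is not in $\partial H$ eventually stays on one side.
This divides $\partial X\sm\partial H$ into two open $\Gamma_H$-invariant sets, one containing $u$ and the other $v$.
By Theorem \ref{thm:cube}, $\Gamma$ acts geometrically on a $\CAT(0)$ cube complex.
So does $G$, which is also hyperbolic, and the second part of that theorem applies.
\end{proof}

Walls can be recognised locally.

\begin{lem}\label{lem:sides}
Let $H$ be a complete connected length space and let $f\colon H\to X$ be locally an isometric embedding.
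Then $f$ is an isometric embedding, so $f(H)$ is closed and convex.
Suppose that in a neighbourhood of each $x\in f(H)$ the complement of $f(H)$ is divided into a positive and a negative open set, and that this division has the prescribed germ at all points of $f(H)$ near $x$.
Then these divisions extend canonically to a partition of $X\sm f(H)$ into two open sets.
\end{lem}

\begin{proof}
The first assertion is \cite[Proposition II.4.14]{BH}.
For $z\notin f(H)$, let $\pi(z)$ be the nearest point of $f(H)$, and give $z$ the sign of the initial part of the segment from $\pi(z)$ to $z$.
This segment varies continuously with $z$ and meets $f(H)$ only at $\pi(z)$.
Hence the sign is locally constant, and it agrees with the given one near $f(H)$.
\end{proof}

A \emph{local wall} at $x\in X$ is the germ at $x$ of a closed convex set containing $x$, together with a division of its complement into a positive and a negative open set.
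Consider a $\Gamma$-invariant family of local walls, with finitely many at each point.
We call it \emph{coherent} if every $x$ is the centre of a ball $B$ in which the local walls at $x$ have representatives with the following property: for $y\in B$, taking germs at $y$ is a bijection from the representatives that contain $y$ to the local walls at $y$.

\begin{lem}\label{lem:local}
Every member of a coherent family is the germ of a wall.
\end{lem}

\begin{proof}
Consider the set of pairs formed by a point of $X$ and a local wall at that point.
Over each ball $B$ as above it is a disjoint union of finitely many closed convex subsets of $B$.
With these charts, its projection to $X$ is proper and locally an isometric embedding.
Hence $\Gamma$ acts cocompactly on it, each component is complete, and the stabiliser of a component acts cocompactly on that component.
Now apply Lemma \ref{lem:sides} to each component.
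\end{proof}

\section{From fillings to finite polytopes}

\begin{defn}\label{defn:model}
Let $\cK$ be a regular toroid and $\cL$ a finite orientably regular polytope, both of rank $d\geq3$.
Let $\Omega=\langle\rho_0,\dots,\rho_d\rangle$ be a string group in which $\Omega^+$ has index $2$.
An admissible family of caps for an action of $\Omega$ is a \emph{model} for $(\cK,\cL)$ if the following hold, in the notation of Lemma \ref{lem:fill}.
\begin{enumerate}
\item[(M1)] $N\leq\Omega^+$, $\Gamma_\cK=\aut(\cK)$, $\Gamma_\cL=\aut(\cL)$ and $\Gamma_\cK\cap\Gamma_\cL=\Gamma_\cM$.
\item[(M2)] $\Gamma_\cK$ is the group $P/\Lambda$ of one of the caps $C$.
The group $S$ of translations of $\cK$ acts freely on $U/\Lambda$, and the centre $c$ is its only fixed point in $C$.
Moreover, $|S|>2$ and $S$ is its own centraliser in $\Gamma_\cK$.
\item[(M3)] Every geodesic line of $X$ crosses a wall.
\end{enumerate}
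If $d=3$ and one of $\cK$ and $\cL$ is chiral, we use the same definition with a rotation group $\Omega=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ and with the rotation groups of $\cK$ and $\cL$.
\end{defn}

\begin{lem}\label{lem:nonel}
The group $\Gamma$ of a model is non-elementary and has no non-trivial finite normal subgroup.
\end{lem}

\begin{proof}
Let $1\neq t\in S$.
The fixed set of $t$ is convex, contains $c$ and misses $U/\Lambda$.
A path that leaves $C$ passes through $U/\Lambda$, so this fixed set lies in $C$.
In particular, it is bounded, and $c$ is the only point of $X$ fixed by $S$.
The finite group $S$ has a fixed point in every non-empty closed convex $\Gamma$-invariant set, so every such set contains $c$.
It also contains $c'=\gamma c$, where $\gamma\in\Gamma_\cL\sm\Gamma_\cM$.
By (M1) we have $\gamma\notin\Gamma_\cK$, and therefore $c'\notin C$.

It follows that $\Gamma$ has no fixed point, so it is infinite.
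If it were virtually cyclic it would preserve a line, and a subgroup of index at most $2$ in $S$ would fix this line pointwise.
This is impossible, as $|S|>2$.

A finite normal subgroup $E$ has a $\Gamma$-invariant fixed set, so it fixes $c$ and $c'$.
Thus $E\leq\Gamma_\cK$ and $E\cap S=1$.
Both $E$ and $S$ are normal in $\Gamma_\cK$, so they commute.
Hence $E\leq S$ by (M2), and $E=1$.
\end{proof}

\begin{prop}\label{prop:finite}
The group $\Gamma$ of a model has the intersection property and is residually finite.
It has arbitrarily large finite quotients that define rotary polytopes with facets $\cK$ and vertex-figures $\cL$.
These polytopes are orientably regular if $\cK$ and $\cL$ are regular, and chiral otherwise.
\end{prop}

\begin{proof}
The first assertion follows from (M1), Lemma \ref{lem:IP}(\ref{it:IP1}) and Proposition \ref{prop:special}.
Since $\Gamma$ is infinite and residually finite, it has normal subgroups of arbitrarily large finite index that consist of rotations and meet the finite set $\Gamma_\cK\Gamma_\cL$ only in the identity.
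In the quotient by such a subgroup, $\Gamma_\cK$ and $\Gamma_\cL$ embed and still intersect in $\Gamma_\cM$, so Lemma \ref{lem:IP}(\ref{it:IP1}) applies again.
Finally, a rotary polytope with a chiral section is chiral.
\end{proof}

The next result produces chirality when $\cK$ and $\cL$ are regular.

\begin{prop}\label{prop:chiral}
Consider a model in which $\Omega$ is a string group.
Let $\cQ$ be a finite orientably regular polytope with group $\Omega/N_1$, and assume that $N_1\cap\Omega_\cK$ and $N_1\cap\Omega_\cL$ are contained in $N$.
Then $\cQ$ is covered by infinitely many finite chiral polytopes, and by infinitely many finite regular polytopes, with the same facets and vertex-figures as $\cQ$.
\end{prop}

\begin{proof}
The largest finite normal subgroup of $\Gamma^+$ is normal in $\Gamma$, so it is trivial by Lemma \ref{lem:nonel}.
The centre of $\Gamma^+$ is finite, hence trivial as well.
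Suppose that conjugation by $\rho_0$ were an inner automorphism of $\Gamma^+$.
Then some $z\in\Gamma\sm\Gamma^+$ would centralise $\Gamma^+$.
We would have $z^2=1$, and $\langle z\rangle$ would be a non-trivial finite normal subgroup of $\Gamma$, a contradiction.
By Theorem \ref{thm:comm}, there is $g\in\Omega^+$ such that the images of $g$ and $\rho_0g\rho_0$ are independent in $\Gamma^+$.

The group $\Gamma^+$ is virtually special by Proposition \ref{prop:special}.
Let $e$ be given by Theorem \ref{thm:omni}, and let $p$ be a prime that does not divide $e\,|\Omega/N_1|$.
There is a normal subgroup $M$ of finite index in $\Omega^+$, containing $N$, modulo which $g$ and $\rho_0g\rho_0$ have orders $e$ and $ep$.
Put $N_2=N_1\cap M$.
By hypothesis, $N_2$ and $N_1$ have the same intersection with $\Omega_\cK$, and also with $\Omega_\cL$.
By Lemma \ref{lem:IP}(\ref{it:IP2}), $\Omega^+/N_2$ is the rotation group of a finite polytope that covers $\cQ$ and has the same facets and vertex-figures.
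In this group the order of $\rho_0g\rho_0$ is divisible by $p$, while that of $g$ is not.
So conjugation by $\rho_0$ induces no automorphism, and the polytope is chiral.

Similarly, $\Omega/(N_2\cap\rho_0N_2\rho_0)$ is the group of a finite regular cover of $\cQ$ with the same facets and vertex-figures.
Both groups have order divisible by $p$, and $p$ can be arbitrarily large.
\end{proof}

\section{Amalgamations of cubic toroids}

\subsection{Wide polytopes}

Let $n\geq2$ and let $\cL$ be an $(n+1)$-polytope whose facets are $n$-dimensional cross-polytopes.
Two vertices are \emph{opposite} if they are antipodal in some facet.

\begin{defn}\label{defn:wide}
The polytope $\cL$ is \emph{wide} if its edge graph satisfies the following conditions.
\begin{enumerate}
\item[(W1)] If $u$ and $v$ are opposite in a facet $F$, then they are not adjacent, no other facet contains both, and all their common neighbours belong to $F$.
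\item[(W2)] Every chordless $4$-cycle is contained in a facet.
\end{enumerate}
\end{defn}

The cube and the $24$-cell are wide by inspection.
So is every map of type $\{4,q\}$, $q\geq3$, whose closed edge-paths of length at most $4$ are contractible, since these paths lift to closed paths of the tessellation $\{4,q\}$.
This includes $\{4,4\}_{(t,0)}$ for $t\geq5$ and $\{4,4\}_{(t,t)}$ for $t\geq3$.

To obtain examples in all ranks we use Otto's groups without short coset cycles, which can be constructed so as to cover a given finite group and retain its symmetries \cite{Otto12,Otto18}.
Starting from an elementary abelian $2$-group, his theorem gives the following.
For a group $G$ with generators $s_e$ ($e\in E$) and $\alpha\subseteq E$, write $G[\alpha]=\langle s_e:e\in\alpha\rangle$.

\begin{thm}[Otto]\label{thm:otto}
For every finite set $E$ there is a finite group $G$, generated by distinct involutions $s_e$ ($e\in E$), with the following properties.
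\begin{enumerate}
\item Every permutation of $E$ induces an automorphism of $G$, and $s_e\mapsto-1$ defines a homomorphism.
\item $G[\alpha]\cap G[\beta]=G[\alpha\cap\beta]$ for all $\alpha,\beta\subseteq E$.
\item If $m\in\{3,4\}$ and $g_{i+1}\in g_iG[\alpha_i]$ for all $i\in\bZ_m$, then for some $i$ the cosets $g_iG[\alpha_{i-1}\cap\alpha_i]$ and $g_{i+1}G[\alpha_i\cap\alpha_{i+1}]$ intersect.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:wide}
For every $n\geq2$ there is a wide finite orientably regular $(n+1)$-polytope.
\end{prop}

\begin{proof}
Let $E$ be the set of facets of the $n$-dimensional cross-polytope, let $B=\langle\rho_1,\dots,\rho_n\rangle$ be its group, and let $G$ be as in Theorem \ref{thm:otto}.
Put $\rho_{n+1}=s_{e}$, where $e$ is the base facet.
Then $G\rtimes B=\langle\rho_1,\dots,\rho_{n+1}\rangle$ is a string group.
Projecting onto $B$ shows that $B\cap\langle\rho_j,\dots,\rho_{n+1}\rangle=\langle\rho_j,\dots,\rho_n\rangle$ for all $j$.
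By \cite[2E16]{ARP}, it is the group of a regular polytope $\cL$, which is orientable by the first property of $G$.

For a vertex $x$ of the cross-polytope, let $\alpha(x)\subseteq E$ be the set of facets containing $x$.
The facets of $\cL$ correspond to the elements $h\in G$.
Its vertices correspond to the pairs $(x,gG[\alpha(x)])$, and such a vertex lies in $h$ if and only if $h\in gG[\alpha(x)]$.
Opposite vertices have antipodal first coordinates $x$ and $-x$, so they are not adjacent.
They lie in only one facet, because $G[\alpha(x)]\cap G[\alpha(-x)]=G[\emptyset]=1$.

Let $y_i$ ($i\in\bZ_m$, $m\in\{3,4\}$) be vertices with first coordinates $x_i$, and suppose that $y_{i-1}$ and $y_i$ lie in a facet $g_i$ for every $i$.
The third property of $G$, with $\alpha_i=\alpha(x_i)$, gives a facet containing three consecutive vertices $y_{i-1},y_i,y_{i+1}$.
For $m=3$ this completes the proof of (W1).
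For a chordless $4$-cycle it shows that $y_{i-1}$ and $y_{i+1}$ are opposite, and then (W1) implies (W2).
\end{proof}

\subsection{A model for the lattice $a\bZ^n$}

From now on $\cL$ is a wide finite orientably regular $(n+1)$-polytope with vertex set $V$ and group $A=\langle\rho_1,\dots,\rho_{n+1}\rangle$.
Let $v_0$ and $F$ be its base vertex and base facet.
By (W1) we may identify facets with their vertex sets.

For $m\in\{5,\infty\}$, let $W_m$ be the Coxeter group with generators $r_v$ ($v\in V$) in which $r_ur_v$ has order $2$ if $u$ and $v$ are adjacent, order $m$ if they are opposite, and infinite order otherwise.
The group $A$ permutes the generators.
Define
\[
\Omega=W_\infty\rtimes A,\qquad \rho_0=r_{v_0}.
\]
Since $A$ is transitive on vertices and on edges, $\Omega=\langle\rho_0,\dots,\rho_{n+1}\rangle$ is presented by the relations of $A$ together with
\begin{equation}\label{eq:pres}
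\rho_0^2=(\rho_0\rho_1)^4=(\rho_0\rho_j)^2=1\qquad(j\geq2).
\end{equation}
In particular, $\Omega^+$ has index $2$.
We have $\Omega_\cL=A$, and
\[
P:=\Omega_\cK=\langle r_v:v\in F\rangle\rtimes\langle\rho_1,\dots,\rho_n\rangle
\]
is the group of the tessellation $\{4,3^{n-2},4\}$.

We shall obtain the space $Z$ from the Davis complex $\Sigma$ of $W_5$.
Recall that $\Sigma$ has a cell of type $J$ for each coset of $\langle r_v:v\in J\rangle$, where $J\subseteq V$ is \emph{spherical}, that is, this subgroup is finite.

\begin{lem}\label{lem:moussong}
The spherical subsets for $W_5$ are the cliques of $\cL$ and the subsets of facets.
There is no irreducible affine subset of size at least $3$, and no two non-spherical subsets commute.
\end{lem}

\begin{proof}
The edges of the Coxeter diagram have labels $5$ and $\infty$ only.
This excludes the affine subsets, and shows that the irreducible components of a spherical set $J$ are single vertices and opposite pairs.
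If $J$ contains an opposite pair, then its other elements are adjacent to both members, so $J$ lies in a facet by (W1).
Conversely, cliques and facets are spherical.

Suppose that $J_1$ and $J_2$ are non-spherical and commute.
Each contains a non-adjacent pair, and the two pairs form a chordless $4$-cycle.
By (W2), both pairs are opposite in one facet.
By (W1) this facet contains $J_1$ and $J_2$, a contradiction.
\end{proof}

These are the hypotheses of Moussong's theorem \cite{Mou} (see \cite[Section 12.6]{Davis}, and \cite{Mol} for a correction to the original proof).
It states that, for small $\varepsilon>0$, the complex $\Sigma$ is $\CAT(-1)$ when each cell of type $J$ is realised in $\bH^{|J|}$ as the convex hull of the orbit of a point at distance $\varepsilon$ from all mirrors of a fundamental cone.
We fix such a metric; it is invariant under $W_5\rtimes A$.
In the Klein model, the base cell of type $F$ is a product $D^n$ of regular decagons centred at $0$.

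The stabiliser in $W_5$ of a point $y\in\Sigma$ is a reflection group of type $I_2(5)^\ell\times A_1^j$, and it preserves the cell that has $y$ in its relative interior.
Hence the link of $y$ is a spherical join
\begin{equation}\label{eq:link}
O_1*\dots*O_\ell*\underbrace{\mathbb{S}^0*\dots*\mathbb{S}^0}_{j}*\,Y,
\end{equation}
where the $O_i$ are circles of length $2\pi$ and the stabiliser acts trivially on $Y$.
Call $y$ \emph{singular} if $\ell>0$, and let $\Sigma^\circ$ be the set of non-singular points.

Let $\Sigma_0$ be the union of the cells whose type is a clique.
It meets $D^n$ in the torus $(\partial D)^n$.
By Lemma \ref{lem:moussong} and (W1), every other cell is a face of exactly one translate of $D^n$.
So $\Sigma\sm\Sigma_0$ is the disjoint union of the translates of the open set $D^n\sm(\partial D)^n$.
The singular points of $D^n$ are those with a zero coordinate, and radial projection in each decagon gives a deformation retraction of $\Sigma^\circ$ onto $\Sigma_0$.
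The universal cover of $\Sigma_0$ is the Davis complex of $W_\infty$.
Therefore $\Omega$ acts properly by isometries on the universal cover $Z$ of $\Sigma^\circ$, and $A$ is the stabiliser of the base vertex $x_0$.

Let $\widetilde D$ be the universal cover of $D\sm\{0\}$.
It is a chain of triangles without their apex, one for each edge, indexed by $\bZ$.
The component of the preimage of $(D\sm\{0\})^n$ that contains $x_0$ is $\widetilde D^n$, because the Davis complex of $\langle r_v:v\in F\rangle\leq W_\infty$ is a copy $(\partial\widetilde D)^n$ of the cubic tessellation.
Its stabiliser is $P$, and the translation group $\bZ^n$ shifts the chains.

Fix $a\geq10$.
Let $D_a$ be the $a$-gon obtained from $\widetilde D/a\bZ$ by restoring the apex, and put
\[
U=\widetilde D^n\sm(\partial\widetilde D)^n,\qquad C=D_a^n\sm(\partial D_a)^n .
\]
Each product of $n$ triangles in $D_a^n$ is given the metric of the corresponding part of the cell $D^n$.
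Then $U/a\bZ^n$ is the set of points of $C$ without a zero coordinate.
The sets $U$ and $C$ are contractible, and these data form a cap with lattice $a\bZ^n$ and centre $c=(0,\dots,0)$.

\begin{prop}\label{prop:modelA}
This cap is a model for $(\{4,3^{n-2},4\}_{(a,0,\dots,0)},\cL)$.
\end{prop}

\begin{proof}
The link of a point of $C$ is obtained from \eqref{eq:link} by replacing each $O_i$ with a circle of length $a\pi/5\geq2\pi$.
It is a join of $\CAT(1)$ spaces, so $C$ is locally $\CAT(-1)$, as is $Z$.
The glued orbit space is $\Sigma/(W_5\rtimes A)$.
Thus the cap is admissible.
The space $X$ of Lemma \ref{lem:fill} has links of the form \eqref{eq:link}, with circles of length $a\pi/5$.
It is tiled by compact \emph{chambers}, copies of the fundamental chamber of $W_5$ in $\Sigma$.

\emph{Condition} (M1).
Translations are even, so $N\leq\Omega^+$.
By Lemma \ref{lem:fill}, $\Gamma_\cK=P/a\bZ^n$ and $\Gamma_\cL=A$.
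The diagonal of $D_a^n$ from $c$ to the corner $x_0$ is a local geodesic, hence a geodesic of $X$.
An element of $\Gamma_\cK\cap\Gamma_\cL$ fixes both ends, so it fixes the diagonal pointwise.
The stabiliser in $\Gamma_\cK$ of an interior point of the diagonal is $\langle\rho_1,\dots,\rho_n\rangle=\Gamma_\cM$.

\emph{Condition} (M2).
The group $S=\bZ^n/a\bZ^n$ rotates the factors $D_a$, so its fixed points are as required.
It is its own centraliser because signed permutations act faithfully on $(\bZ/a\bZ)^n$.

\emph{Condition} (M3).
On each circle $O_i$, mark the $a$ directions that point to midpoints of edges of $D_a$.
Consecutive marks are at distance $\pi/5$.
Put $b=\lfloor a/2\rfloor\geq5$.
We define two kinds of local walls at a point $y\in X$.
\begin{itemize}
\item Each factor $\mathbb{S}^0$ gives the cone over the join of the other factors, with either choice of positive side.
\item Each arc of $O_i$ that joins two marks and consists of $b$ steps gives the cone over the join of its two ends with the other factors.
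The positive side is the one containing the interior of the arc.
\end{itemize}
The sets of the second kind are convex, since the ends of the arc are at distance at least $\pi$ in $O_i$.
At a nearby point that lies in the direction of a mark, the circle is replaced by a factor $\mathbb{S}^0$.
A mark together with a choice of side is an end of exactly one arc of $b$ steps lying on that side.
Hence the family is coherent, and by Lemma \ref{lem:local} it consists of germs of walls.

Let $\gamma$ be a geodesic line and let $y$ be a point of it.
The two directions of $\gamma$ at $y$ are at distance at least $\pi$ in the link.
So they have the same weight in each factor of the join, and wherever this weight is non-zero their components are at distance at least $\pi$.
If it is non-zero in a factor $\mathbb{S}^0$, then $\gamma$ crosses a wall.

Suppose that it is non-zero in a circle $O_i$.
A shortest closed arc $I$ between the two components has length at least $\pi$, so it has a mark $s$ in its interior.
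At least one of the marks $s\pm b$ lies outside $I$.
Otherwise $I$ would be longer than half of the circle: for even $a$ it would contain the antipode of $s$, and for odd $a$ it would have at least $b+1$ steps.
The local wall through this mark and $s$ has the two directions of $\gamma$ on different sides, so again $\gamma$ crosses a wall.

Consequently, if $\gamma$ crosses no wall, then at each of its points $y$ both directions lie in the factor $Y$.
Near $y$, the line then lies in every chamber that contains $y$.
The set of parameters at which $\gamma$ lies in a given chamber is therefore open and closed.
So $\gamma$ is contained in a compact chamber, which is absurd.
\end{proof}

\subsection{The remaining lattices}

For $k=2$ and $k=n$ we pass to covers that branch at the centres of the facets.
The argument is the usual one for trivialising a finite central extension on a subgroup of finite index.

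\begin{prop}\label{prop:branch}
Let $\Lambda$ be a subgroup of finite index in $a\bZ^n$ that is normal in $P$.
Then $\Omega$ has a finite quotient that is the group of an orientably regular polytope with facets $\{4,3^{n-2},4\}/\Lambda$ and vertex-figures $\cL$.
\end{prop}

\begin{proof}
We use the model of Proposition \ref{prop:modelA}.
The space $X$ is the union of the open set $Z/N$ and of the disjoint open copies of $C$, and both $X$ and $C$ are contractible.
By the Mayer--Vietoris sequence, the abelianisation $H_1(Z/N)$ of $N$ is a direct sum with one summand $H_1(U/a\bZ^n)=a\bZ^n$ for each copy of $C$.
For $\omega\in\Omega$, the subgroup $\omega(a\bZ^n)\omega^{-1}$ of $N$ maps isomorphically onto the summand of $\omega C$.
The image of $\omega\Lambda\omega^{-1}$ depends only on $\omega C$, because $\Lambda$ is normal in $P$.

Let $N_1\geq N$ be the kernel of a map from $\Omega$ onto a finite group given by Proposition \ref{prop:finite}.
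Then $N_1\cap P=a\bZ^n$, so $N_1/N$ permutes the copies of $C$ freely.
Choose one copy $\omega C$ in each orbit, and map its summand onto $a\bZ^n/\Lambda$ by $\omega\lambda\omega^{-1}\mapsto\lambda+\Lambda$.
Transport these maps to the other summands by conjugation in $N_1$.
We obtain a homomorphism $\chi\colon N\to a\bZ^n/\Lambda$, invariant under conjugation by $N_1$, such that
\begin{equation}\label{eq:chi}
\ker\chi\cap\omega(a\bZ^n)\omega^{-1}=\omega\Lambda\omega^{-1}\qquad\text{for all }\omega\in\Omega.
\end{equation}

The group $N_1/\ker\chi$ maps onto $N_1/N$ with finite kernel, so it is residually finite by Proposition \ref{prop:special}.
Hence there is a subgroup $N_2$ of finite index in $N_1$ with $N_2\cap N=\ker\chi$.
Let $N_3$ be the intersection of the conjugates of $N_2$ in $\Omega$.
By \eqref{eq:chi} we have $N_3\cap P=\Lambda$.
The map $\Omega/N_3\to\Omega/N_1$ is injective on $A$, so $\Omega/N_3$ has the intersection property by Lemma \ref{lem:IP}(\ref{it:IP2}).
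Its polytope is orientable since $N_3\leq N_1\leq\Omega^+$.
\end{proof}

We can now put together Propositions \ref{prop:chiral}, \ref{prop:modelA} and \ref{prop:branch}.

\begin{thm}\label{thm:cubic}
Let $\cT=\{4,3^{n-2},4\}_{(a^k,0^{n-k})}$ with $n\geq2$, $a\geq10$ and $k\in\{1,2,n\}$, and let $\cL$ be a wide finite orientably regular $(n+1)$-polytope.
Then there is a finite orientably regular polytope with facets $\cT$ and vertex-figures $\cL$.
Every such polytope is covered by infinitely many finite chiral polytopes, and by infinitely many finite regular polytopes, with facets $\cT$ and vertex-figures $\cL$.
If $k=1$, then the group of $\{\cT,\cL\}$ is hyperbolic and residually finite.
\end{thm}

\begin{proof}
The lattice $\Lambda$ of $\cT$ is contained in $a\bZ^n$, so existence follows from Proposition \ref{prop:branch}.
By \eqref{eq:pres}, the group of any such polytope is a quotient $\Omega/N_1$ with $N_1\cap P=\Lambda\leq N$ and $N_1\cap A=1$.
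Thus Proposition \ref{prop:chiral} applies.
If $k=1$, then \eqref{eq:pres} and Proposition \ref{prop:finite} show that $\Gamma$ is the group of the universal polytope.
\end{proof}

This proves Theorem \ref{thm:A}.
With Proposition \ref{prop:wide} we get the following strengthening of the theorem of \cite{MT}.

\begin{coro}
For every $n\geq2$ there is a finite regular polytope $\cL$ such that each regular cubic $(n+1)$-toroid with $a\geq10$ has infinitely many finite chiral extensions with vertex-figures $\cL$.
\end{coro}

\section{Locally toroidal polytopes}

Let $\cK$ and $\cL$ be as in Theorem \ref{thm:B}, of rank $d$.
By duality we may assume that $\cK$ is a toroid and that the Schl\"afli type of the amalgam is one of
\begin{gather*}
\{4,4,3\},\quad \{4,4,4\},\quad \{6,3,r\}\ (3\leq r\leq6),\quad \{3,6,3\},\\
\{4,3,4,3\},\quad \{3,4,3,3,3\},\quad \{3,3,4,3,3\},\quad \{4,3,3,4,3\}.
\end{gather*}
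The corresponding Coxeter group $W$ is generated by the reflections in the facets of a simplex $\Delta$ of finite volume in $\bH^d$ (see \cite[Chapters 10--12]{ARP}).
The vertex of $\Delta$ fixed by $W_\cK$ is ideal, the vertex fixed by $W_\cL$ is ideal exactly when $\cL$ is a toroid, and the other vertices are finite.
Let $\Omega=W$ if $\cK$ and $\cL$ are regular, and $\Omega=W^+$ otherwise.
In the second case $d=3$.

\subsection{The filling}

Fix a $W$-invariant family $\mathcal{B}$ of disjoint closed horoballs centred at the translates of the ideal vertices.
It will be specified below, and it will depend only on $W$.
Choose $r_0>1$ and a smooth function $\phi\colon[0,r_0]\to[0,1]$ that equals $1$ on $[0,1]$, vanishes near $r_0$, and satisfies $|\phi'|,|\phi''|\leq1/2$.
Then
\[
f(r)=\tfrac12\bigl(e^r-\phi(r)e^{-r}\bigr)
\]
equals $\sinh r$ on $[0,1]$ and $e^r/2$ near $r_0$, and $f$, $f'$, $f''$ are positive for $r>0$.

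Write each horoball of $\mathcal{B}$ as $(-\infty,r_0]\times\bR^{d-1}$ with metric $dr^2+\frac14e^{2r}g_0$, where $g_0$ is Euclidean.
Replace it by $(0,r_0]\times\bR^{d-1}$ with metric $dr^2+f(r)^2g_0$.
The result is a simply connected Riemannian manifold $Z$ on which $W$ acts properly by isometries.
In the modified part the sectional curvatures lie between $-f''/f$ and $-(f'/f)^2$, so the curvature of $Z$ is bounded above by a negative constant.

Each ideal vertex of $\Delta$ corresponds to one of the prescribed toroids, say with lattice $\Lambda$ (in the chiral case, for either choice of enantiomorphic form).
Let $U$ be the region $r<1$ at that vertex.
Let $C$ be the open unit ball around the apex in the hyperbolic cone over the flat torus $(\bR^{d-1},g_0)/\Lambda$.
Then $U/\Lambda$ is $C$ minus its apex.
For all but finitely many toroids, the closed geodesics of the torus have length at least $2\pi$.
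In that case the torus is $\CAT(1)$, the ball $C$ is $\CAT(-1)$, and we have an admissible family of one or two caps.

\begin{lem}\label{lem:M12}
After excluding finitely many toroids, this family satisfies \emph{(M1)} and \emph{(M2)}.
\end{lem}

\begin{proof}
The groups $\Gamma_\cK$ and $\Gamma_\cL$ are the required ones by Lemma \ref{lem:fill}, and $N$ consists of rotations.
Consider the edge of $\Delta$ that joins the vertices fixed by $W_\cK$ and $W_\cL$.
Its interior is a geodesic of $Z$, because it is part of the one-dimensional fixed set of $W_\cM$.
The closure of its image in $X$ is thus a geodesic from $c$ to a point fixed by $\Gamma_\cL$.
The group $\Gamma_\cK\cap\Gamma_\cL$ fixes this geodesic pointwise, and the stabiliser of an interior point is $\Gamma_\cM$.
This proves (M1).

The translations of $\cK$ act freely on the torus, and hence on $C\sm\{c\}$.
If $\Lambda$ has no short vectors, then there are more than two translations and the point group acts faithfully on them.
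This proves (M2).
\end{proof}

\subsection{Walls in rank 4}

\begin{prop}\label{prop:rank4}
If $d=3$, then $\mathcal{B}$ can be chosen so that \emph{(M3)} holds whenever the family of caps is admissible.
\end{prop}

\begin{proof}
Cooper and Futer \cite[Theorem 1.1]{CF} prove that in a hyperbolic $3$-manifold of finite volume, any two planes at positive distance in the universal cover are separated by a lift of a closed immersed quasi-Fuchsian surface.
Apply this to a torsion-free subgroup of finite index in $W^+$ and to two planes perpendicular to a given line of $\bH^3$.
The convex hull $Q$ of the limit circle of the surface is a closed convex set whose complement has two components.
A subgroup of $W^+$ preserves both components and acts cocompactly on $Q$, and the two ends of the given line lie in different components.

Let $Z_0$ be the complement in $\bH^3$ of a fixed $W$-invariant family of open horoballs with disjoint closures, centred at the translates of the ideal vertices.
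The unit tangent vectors based in $Z_0$ form a compact set modulo $W^+$.
Hence there are $R>0$ and finitely many hulls $Q_1,\dots,Q_m$ as above with the following property: every geodesic segment of length $2R$ with midpoint in $Z_0$ has its ends on different sides of a $W^+$-translate of some $Q_i$.
Each $Q_i$ lies within bounded distance of $Z_0$.
So we can choose $\mathcal{B}$ disjoint from the $(R+1)$-neighbourhood of $Z_0$ and from the closed $1$-neighbourhoods of all translates of the $Q_i$.

The closed $1$-neighbourhood of such a translate $Q$ is convex and complete, and it maps to $X$ by a locally isometric embedding.
By Lemma \ref{lem:sides} it embeds, and the image of $Q$ is a wall whose sides extend the two sides of $Q$.
The complement of the image of $Z_0$ in $X$ is a disjoint union of bounded open sets, so every geodesic line of $X$ meets this image.
The segment of length $2R$ around a meeting point lifts to a geodesic segment of $\bH^3$ with midpoint in $Z_0$.
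It passes from one side of some translate $Q$ to the other, so the line crosses a wall.
\end{proof}

\subsection{Walls in ranks 5 and 6}

The simplices of $[4,3,4,3]$ and $[3,4,3,3,3]$ have exactly one ideal vertex.
The groups $[3,3,4,3,3]$ and $[4,3,3,4,3]$ are subgroups of $[3,4,3,3,3]$, of indices $5$ and $10$ \cite{JKRT}.
Thus in each case $W$ has finite index in a reflection group $W'$ whose fundamental simplex has exactly one ideal vertex.
Choose $\mathcal{B}$ to be $W'$-invariant, and so small that each horoball meets only those mirrors of $W'$ that pass through its centre.
Then $W'$ acts on $Z$ by isometries, and its mirrors are totally geodesic.

\begin{prop}\label{prop:rank56}
If $d\in\{4,5\}$, then \emph{(M3)} holds after excluding finitely many toroids.
\end{prop}

\begin{proof}
At a point of $Z/N$, the local walls are the germs of the mirrors of $W'$, each with both choices of positive side.
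The other points of $X$ are the centres of the caps, and the link of a centre is a torus $\bR^{d-1}/\Lambda$.

The mirrors through the corresponding ideal point form finitely many families of equally spaced parallel hyperplanes in $\bR^{d-1}$.
Consider one family, with unit normal $u$ and spacing $\delta$.
Then $\langle\Lambda,u\rangle=m\delta\bZ$ for some positive integer $m$.
The family projects to $m$ parallel subtori, which are fibres of the map $\bR^{d-1}/\Lambda\to\bR/m\delta\bZ$ given by $x\mapsto\langle x,u\rangle$.
Since $\Lambda=a\Lambda_0$, we have $m\geq a$.
After excluding finitely many toroids, $b=\lfloor m/2\rfloor$ satisfies $b\delta\geq\pi$ for every family.

For each slab of the torus that consists of $b$ consecutive steps, we take as a local wall the cone over the two subtori that bound it.
Its positive side is the cone over the interior of the slab.
These two subtori lift to parallel hyperplanes at mutual distance at least $\pi$.
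So their union contains every geodesic of length less than $\pi$ whose ends lie in it, and the cone is convex.
A subtorus together with a choice of side bounds exactly one such slab on that side.
Hence the family of local walls is coherent, and Lemma \ref{lem:local} applies.

Suppose that a geodesic line $\gamma$ crosses no wall, and let $\gamma_0$ be a component of what remains of $\gamma$ when the centres are removed.
A lift of $\gamma_0$ to $Z$ is a Riemannian geodesic that is not transverse to any mirror.
It is therefore contained in every mirror that it meets, and so it lies in one closed chamber of $W'$.
The image of this chamber in $X$ has compact closure, and the closure contains exactly one centre.
Thus $\gamma_0$ is bounded and both of its ends are that centre.
This is impossible for a geodesic.
\end{proof}

There are finitely many types, so we may let $\mathcal{E}$ consist of all the toroids excluded in this section and their duals.
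Lemma \ref{lem:M12} and Propositions \ref{prop:rank4} and \ref{prop:rank56} then provide a model for $(\cK,\cL)$, and we arrive at the following.

\begin{thm}\label{thm:local}
Let $\cK$ and $\cL$ be as in Theorem \ref{thm:B}.
\begin{enumerate}
\item If $\cK$ or $\cL$ is chiral then, for any choice of their enantiomorphic forms, there are infinitely many finite chiral polytopes with facets $\cK$ and vertex-figures $\cL$.
\item If both are regular, then $\{\cK,\cL\}$ exists, and its group is non-elementary hyperbolic, virtually special and residually finite.
There is a finite orientably regular polytope with facets $\cK$ and vertex-figures $\cL$.
Every such polytope is covered by infinitely many finite chiral polytopes, and by infinitely many finite regular polytopes, with the same facets and vertex-figures.
\end{enumerate}
\end{thm}

\begin{proof}
The first part is Proposition \ref{prop:finite}.
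In the second part, $\Gamma$ is obtained from $W$ by adding exactly the relations of $\cK$ and $\cL$.
It has the intersection property, so it is the group of $\{\cK,\cL\}$.
Its properties, and the existence of a finite orientably regular quotient, follow from Lemma \ref{lem:nonel} and Propositions \ref{prop:special} and \ref{prop:finite}.
If $W/N_1$ is the group of any such finite polytope, then $N_1$ meets each of $W_\cK$ and $W_\cL$ in a lattice contained in $N$ or in the trivial group.
Hence Proposition \ref{prop:chiral} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\end{document}
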